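\documentclass[aps,prl,reprint,floatfix]{revtex4-1}
\usepackage{amssymb,amsmath,bm}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\renewcommand{\bibsection}{\section*{Bibliography}}

\title{Acoustic Resonance in Superfluid $^4$He Beyond the Three-Phonon Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the acoustic loss of superfluid $^4$He in a closed cell, at temperatures where thermal phonons fly freely from wall to wall. The loss obeys an exact minimum principle which holds for any cell shape and any mode, and it can be far smaller than the 3-phonon loss of the bulk liquid. For a 1.2~g, 1~kHz resonator made of two chambers joined by rough capillaries, we find an intrinsic quality factor above $10^{11}$ at 44~mK. This is 2000 times the bulk limit, which reaches the same value only near 7~mK. We also show that collisionless $^3$He impurities at concentration $x$ contribute at most $7x$ to $1/Q$ in any cell. These results are theoretical and do not include mechanical loss in the container.
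\end{abstract}

\maketitle
\section{Introduction}

Superfluid acoustic resonators are being developed as detectors of gravitational waves\cite{singh} and ultralight dark matter\cite{helios}, and their thermal force noise is set by $T/Q$. The highest quality factor of which we are aware remains $Q=1.4\cdot10^8$, measured by De~Lorenzo and Schwab in an 8.1~kHz mode at an inferred helium temperature of 44~mK\cite{dls}. A later prototype detector reached $3.7\cdot10^6$\cite{helios}. Projections for these devices take the 3-phonon process (3PP) of the unbounded liquid as a ceiling, so that $Q=10^{11}$ is expected to need about 8~mK\cite{dls}. The 3PP can be forbidden in bulk by pressurizing the liquid above 20~bar\cite{spence}, but that estimate also omits the walls.

Here we include the walls, and show that the ceiling can be exceeded by three orders of magnitude at 44~mK and zero pressure. We have no new measurement to report. What we improve is the limit which the helium itself places on $Q$.

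At low temperature the bulk loss is\cite{abraham,maris,spence}
\begin{equation}
\label{bulk}
Q^{-1}=\theta\,(G+1)^2\epsilon,\qquad
\epsilon=\frac{CT}{\rho c^2}=\frac{2\pi^2(k_BT)^4}{15\rho\hbar^3c^5},
\end{equation}
where $G=2.84$ is the Gr\"uneisen parameter, $\rho=145$~kg/m$^3$, $c=238$~m/s, and $C$ is the phonon heat capacity per unit volume. The factor $\theta$ lies between $\pi/4$ and $\pi/2$, depending on the phonon dispersion. At 44~mK, $\epsilon=1.38\cdot10^{-9}$ and Eq.~(\ref{bulk}) allows at most $Q=6.3\cdot10^7$. (The prefactor used in Ref.~\cite{dls} is smaller by two; with it, the gain we quote is 1000.) At this temperature, however, the phonon lifetime is $\tau\approx0.7$~s\cite{dls}. A thermal phonon crosses a centimeter cell thousands of times between collisions, and the cell cannot be treated as bulk.

Several ingredients of our approach are known. Narrow channels clamp the normal fluid, as in fourth sound\cite{atkins}, whose mean-free-path corrections have been calculated\cite{jensen}. The thermal and viscous losses of superfluid Helmholtz resonators have been modeled with two-fluid hydrodynamics by Backhaus \emph{et al.}\cite{backhaus} and Souris \emph{et al.}\cite{souris}, and these are the closest earlier works. Landau damping in a trap depends on the orbits of the thermal excitations\cite{fedichev}. Our method adapts the variational treatment of steady transport\cite{demarcus,vladimirov} and of lossy media\cite{cherkaev}. We have not found the bounds below, or their consequence for the 3PP ceiling, in earlier work.

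We consider a small-amplitude mode in a rigid cell held at temperature $T$. Its density is $\delta\rho/\rho=\psi(\bm r)e^{-i\omega t}$, where $\psi$ is a real Neumann eigenfunction with wavenumber $k=\omega/c$. Its velocity is $\bm v_s=-ic\nabla\psi/k$ and its energy is $\rho c^2N/2$, with $N=\int\psi^2dV$. Thermal phonons have wavelengths near 70~nm and are treated as rays. One with momentum $p\bm n$ has energy $H=c(\rho)p+p\bm n\cdot\bm v_s$\cite{khalatnikov}, so its fractional energy shift is $h=G\psi-i\psi'/k$. A prime will denote $\bm n\cdot\nabla$. Writing the distribution as $f_0(H)-cp\,(df_0/dH)\,\phi\,e^{-i\omega t}$, the collisionless Boltzmann equation becomes
\begin{equation}
\label{kin}
\phi'=ik(\phi-h).
\end{equation}

In the volume, $\av{\cdot}$ is the uniform average over $\bm n$. On the wall it is the cosine-weighted average over directions pointing into the wall. For any function $g(\bm r,\bm n)$,
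\begin{align}
\int\av{g'}\,dV&=\frac14\oint\av{g(\bm n)-g(-\bm n)}\,dS,\label{div}\\
\int\av{g}\,dV&=\frac14\oint\Big\langle\int_0^Lg\,ds\Big\rangle dS,\label{chord}
\end{align}
where $s$ runs along the chord, of length $L$, which ends at the wall point.

The wall absorbs a fraction $\alpha>0$ of the incident phonons and replaces them with equilibrium ones; this is the Kapitza conductance. The rest scatter elastically. With $\phi_{\rm in}=\phi(\bm n)$ and $\phi_{\rm out}=\phi(-\bm n)$,
\begin{equation}
\label{wall}
\phi_{\rm out}=M\phi_{\rm in},\qquad M=(1-\alpha)K.
\end{equation}
The scattering kernel $K$ preserves constants and, by reciprocity, is symmetric. We assume that its norm on functions of zero mean is at most $1-\sigma$. This holds if a fraction $\sigma$ of the reflections is diffuse and the rest specular. The operator $Y=(1-M)/(1+M)$ is then positive. It equals $y=\alpha/(2-\alpha)$ on constants, and is at most $\xi=(2-\sigma)/\sigma$ on functions of zero mean. If $\alpha$ and $K$ depend on phonon energy, the results below apply to each energy and are to be thermally averaged.

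The power given to the phonons is $\frac12CT\,{\rm Re}\int\av{(-i\omega h)^*\phi}dV$. We write their contribution to the loss as $Q_{\rm ph}^{-1}=\epsilon\Phi$. For a plane wave in unbounded liquid, Eq.~(\ref{kin}) gives $\Phi=\pi\av{(G+n_z)^2\delta(1-n_z)}$. The resonance lies at the end of the angular range, so half of it is counted, and we recover Eq.~(\ref{bulk}) with $\theta=\pi/4$. In a closed cell, Eqs.~(\ref{kin}) and (\ref{div}) give instead
\begin{equation}
\label{loss}
\Phi=\frac{1}{8kN}\oint\av{|\phi_{\rm in}|^2-|\phi_{\rm out}|^2}\,dS .
\end{equation}
Now split $\phi(\pm\bm n)=E\pm iJ$ into parts even and odd in $\bm n$. Equation~(\ref{kin}) becomes a pair with real coefficients,
\begin{equation}
\label{pair}
E'=-kJ-\psi',\qquad J'=k(E-G\psi).
\end{equation}
The wall condition becomes $iJ=YE$, and Eq.~(\ref{loss}) becomes $\Phi=\oint\av{E^*YE}dS/2kN$.

Our basic result is
\begin{equation}
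\label{min}
\Phi=\frac{1}{2kN}\,\min\oint\av{EYE+JY^{-1}J}\,dS ,
\end{equation}
where the minimum is over all real solutions of Eq.~(\ref{pair}), with no condition imposed at the wall.

To prove it, write the physical solution as $E_1+iE_2$, $J_1+iJ_2$. It exists because a flight followed by a reflection is a strict contraction for $\alpha>0$. The wall condition reads $J_1=YE_2$ and $J_2=-YE_1$. The pair $(E_1,J_1)$ is admissible, and for it the integrand is $\av{E_1YE_1+E_2YE_2}=\av{E^*YE}$. Any other admissible pair differs from it by a solution $(\delta E,\delta J)$ of Eq.~(\ref{pair}) with $\psi=0$. The resulting change in the integral is a non-negative quadratic term plus
\begin{equation*}
2\oint\av{E_2\,\delta J-J_2\,\delta E}\,dS .
\end{equation*}
Since $(E_2,J_2)$ also solves Eq.~(\ref{pair}) with $\psi=0$, the bracket is constant along each chord. It is odd in $\bm n$, so its integral vanishes by Eq.~(\ref{div}). This proves Eq.~(\ref{min}).

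Every trial solution therefore gives a guaranteed quality factor. Suppose that the longest chord $D$ satisfies $kD\le\pi/2$, and choose $J=0$ at both ends of each chord. Setting $E=(G+1)u-\psi$ turns Eq.~(\ref{pair}) into $u''+k^2u=k^2\psi$, with $u'=0$ at both ends. At the end $s=0$,
\begin{align}
u&=\frac{k}{\sin kL}\int_0^L\psi(s)\cos k(L-s)\,ds\label{u1}\\
&=\psi(0)+\frac{1}{\sin kL}\int_0^L\frac{d\psi}{ds}\sin k(L-s)\,ds.\label{u2}
\end{align}
By Eq.~(\ref{u1}), $u$ is an average of $\psi$ along the chord with non-negative weight. Equation~(\ref{min}) now gives
\begin{equation}
\label{bound}
\Phi\le\frac{1}{2kN}\oint\Big[y\av{E}^2+\xi(G+1)^2\,{\rm Var}\,u\Big]dS ,
\end{equation}
where the variance is over directions at each wall point. The first term is heat exchange with the wall. The second is small whenever the phonons arriving at a wall point have all sampled nearly the same density.

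One consequence needs no knowledge of the mode shape. For $kL\le\pi/2$ we have $\int_0^L\sin^2ks\,ds\le\frac12L\sin^2kL$, which is equivalent to $kL\le\tan kL$. The Schwarz inequality applied to Eq.~(\ref{u2}), together with Eq.~(\ref{chord}) and $\int|\nabla\psi|^2dV=k^2N$, then gives $\oint\av{(u-\psi)^2}dS\le\frac23Dk^2N$. Since $E=G\psi+(G+1)(u-\psi)$ and $Y\le\xi$, the triangle inequality yields
\begin{equation}
\label{porous}
\sqrt\Phi\le G\sqrt{\frac{y\oint\psi^2dS}{2kN}}+(G+1)\sqrt{\frac{\xi kD}{3}} .
\end{equation}

For numerical values we take diffuse walls ($\xi=1$) and $\alpha=2\cdot10^{-5}$. The 10~s Kapitza time constant expected for the niobium cell of Ref.~\cite{dls} corresponds to half this $\alpha$. As an example, take a porous cell with $D=0.1$~mm and $\oint\psi^2dS/N=4\cdot10^5$~m$^{-1}$. Equation~(\ref{porous}) gives $Q_{\rm ph}\ge2\cdot10^9$ at 8.1~kHz and 44~mK, whatever the mass of helium.

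Much more is gained by storing the compression in open chambers, where $\psi$ is almost uniform, and confining the flow to capillaries. Consider two cylindrical chambers of radius $R$ and length $\ell$, with total volume $V=2\pi R^2\ell$. They are separated by a plate of thickness $d$, pierced by evenly spaced bores of radius $a\ll d$ and total cross section $A$.

We use the standard plane-wave approximation for the mode\cite{rayleigh}. In the bores $\psi=B\sin kz$, and in the chambers $\psi=\pm\cos k(d/2+\ell-|z|)$. Matching pressure and flux gives
\begin{equation}
\label{freq}
\frac{A}{\pi R^2}=\tan\frac{kd}{2}\,\tan k\ell ,
\end{equation}
so that $A/V\approx k^2d/4$. The slope in the bores is $|\partial_z\psi|\le2/d$ for the dimensions used below. Near each mouth there is also an evanescent field, confined to a few bore radii, whose size is set by Rayleigh's end correction of less than $0.85a$. We allow $2a/d$ for it, and take the range of $\psi$ within one chamber to be
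\begin{equation*}
w=1-\cos k\ell+2a/d .
\end{equation*}
Its effect on the frequency and on the bore integrals is of relative order $a/d$. The wall areas are $S_c=2V(1/\ell+1/R)$ for the chambers and $S_b=2Ad/a$ for the bores.

A variance is at most the mean square deviation from any reference value. As reference we take the middle of the range of $\psi$ on a chamber wall, and the local $\psi$ on a bore wall. There are three kinds of chord.

For chords within a chamber, Eq.~(\ref{u1}) limits the deviation to $w/2$. They contribute at most $S_cw^2/4$ to $\oint{\rm Var}\,u\,dS$.

For chords within a bore, Eq.~(\ref{u2}) limits the deviation to $|\Delta z|/d$, up to relative order $(kd)^2/12$, where $\Delta z$ is the axial length of the chord. In a long tube $\av{\Delta z^2}=8a^2/3$. They contribute at most $8S_ba^2/3d^2$.

Chords which cross a mouth have ends of total measure at most $4A$. If such a chord penetrates to a depth $\zeta\le d$, the deviation at either end is at most $w+2\zeta/d$. The fraction which penetrates beyond $\zeta$ is at most $\min(1,a^2/\zeta^2)$, from the solid angle of the bore. Hence $\av{\zeta^2}\le a^2[1+2\ln(d/a)]$, and these chords contribute at most $4Aw_m^2$, where
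\begin{equation*}
w_m=w+(2a/d)\sqrt{1+2\ln(d/a)} .
\end{equation*}

In the first term of Eq.~(\ref{bound}), $\av{E}=G\psi$ up to terms of order $w$, and $\psi^2$ averages to at most $1/3$ over the bore walls. With $N\approx V$ and $y\approx\alpha/2$ we obtain
\begin{align}
\Phi&\le G^2\alpha\left[\frac{1}{2k}\Big(\frac1\ell+\frac1R\Big)+\frac{kd^2}{24a}\right]+\xi(G+1)^2F,\label{design}\\
F&=\frac{w^2}{4k}\Big(\frac1\ell+\frac1R\Big)+\frac{2ka}{3}+\frac{kd\,w_m^2}{2}.\nonumber
\end{align}
Two terms can be checked independently. The term in $\alpha$ is the loss expected when the adiabatic oscillation $\delta T/T=G\psi$ drives heat through the Kapitza conductance $\alpha Cc/4$ per unit area. The term $2ka/3$ is the loss from diffusion along the bores with the Knudsen--Casimir diffusivity $2ac/3$\cite{casimir}.

We keep the radius $R=17.8$~mm of the cell in Refs.~\cite{dls,dls14}, and choose $\ell=4$~mm, $d=5$~mm, $a=4~\mu$m and $\omega/2\pi=1$~kHz. The cell holds 1.2~g of helium. Equation~(\ref{freq}) requires an open area of $0.70\%$, and $kD=1.0$. We find $w=7.17\cdot10^{-3}$, $w_m=1.34\cdot10^{-2}$ and
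\begin{equation*}
F=(1.49+0.70+0.12)\cdot10^{-4}.
\end{equation*}
The two terms of Eq.~(\ref{design}) are then $2.04\cdot10^{-3}$ and $3.41\cdot10^{-3}$. The factors replaced by unity above are $(1-w)^{-2}$ from $N$, $[1+(G+1)w/G]^2$ from $\av{E}^2$, and corrections below $1\%$ in $(k\ell)^2$, $(kd)^2$ and $a/d$. Together they amount to less than $5\%$. Including them, $\Phi\le5.8\cdot10^{-3}$, compared with at least $11.6$ in bulk. Thus
\begin{equation}
\label{result}
Q_{\rm ph}\ge1.2\cdot10^{11}\left(\frac{44~{\rm mK}}{T}\right)^4 .
\end{equation}
The bulk limit does not improve at lower frequency, so the gain comes from the geometry.

The gain survives large changes in the assumed parameters. Changing one at a time, the bound at 44~mK becomes about $3\cdot10^{10}$ for $\alpha=2\cdot10^{-4}$, and $3\cdot10^9$ for $\alpha=2\cdot10^{-3}$. It is $1\cdot10^{10}$ if $90\%$ of the reflections are specular, and $3\cdot10^{10}$ for bores of radius $25~\mu$m.

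Collisions between phonons do not spoil the bound. They add $-\mathcal C\phi/c$ to the right side of Eq.~(\ref{kin}). The operator $\mathcal C$ is symmetric and non-negative, and by energy conservation it annihilates isotropic functions. The loss becomes $\Phi=\mathcal D(\phi,\phi)/kN$, with
\begin{equation*}
\mathcal D(\tilde\phi,\phi)=\frac12\oint\av{\tilde E^*YE}\,dS+\frac1c\int\av{\tilde\phi^*\mathcal C\phi}\,dV .
\end{equation*}
Let $\tilde\phi$ be the trial solution used above, for which $\tilde J=0$ on the wall. Applying Eq.~(\ref{div}) to $|\phi-\tilde\phi|^2$ gives $\mathcal D(\phi,\phi)={\rm Re}\,\mathcal D(\tilde\phi,\phi)$. The Schwarz inequality then gives $\mathcal D(\phi,\phi)\le\mathcal D(\tilde\phi,\tilde\phi)$. So Eq.~(\ref{bound}) gains only the term $\int\av{\tilde\phi^*\mathcal C\tilde\phi}dV/\omega N$. Its order of magnitude is $(G+1)^2w^2/\omega\tau\approx2\cdot10^{-7}$ at 44~mK.

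Dispersion is also harmless. It changes the phonon speed $v_g$ by less than $10^{-3}$, and the trial solution depends smoothly on $v_g$.

The walls also put a floor under the loss. On each chord,
\begin{equation*}
b=\phi(L)-e^{ikL}\phi(0)=-ik\int_0^Le^{ik(L-s)}h\,ds
\end{equation*}
does not depend on the wall law. In the norm $\|g\|^2=\oint\av{|g|^2}dS$, Eq.~(\ref{wall}) gives $\|\phi_{\rm out}\|\le(1-\alpha)\|\phi_{\rm in}\|$, and hence $\|b\|\le(2-\alpha)\|\phi_{\rm in}\|$. It follows from Eq.~(\ref{loss}) that
\begin{equation}
\label{floor}
\Phi\ge y\|b\|^2/8kN .
\end{equation}
The right side is positive, and varies continuously when the propagation constant $k$ in $b$ is replaced by $\omega/v_g$. A loss proportional to $T^4$ therefore remains in a closed cell for either sign of the dispersion. Pressurizing such a cell cannot leave only the $T^7$ four-phonon loss of the bulk liquid\cite{spence}.

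We turn now to $^3$He. Reference~\cite{dls} treats the impurities as a viscous gas, a description which fails when they rarely collide\cite{spence}. With the cross section used in Ref.~\cite{dls}, the collision rate at 44~mK is about $2\cdot10^{10}x$~s$^{-1}$, which is negligible for purified samples. We therefore take a classical collisionless gas, which scatters elastically from the wall with a kernel $K$ independent of speed. For any cell and any mode we find
\begin{equation}
\label{he3}
Q_3^{-1}\le7x .
\end{equation}

The derivation starts from the energy shift of a quasiparticle of speed $v$\cite{bbp},
\begin{equation*}
\delta H=(1+\alpha_0)m_4c^2\psi+(m^*-m_3)\,v\,\bm n\cdot\bm v_s ,
\end{equation*}
with $\alpha_0=0.28$ and $m^*=2.34m_3$. Writing the distribution as $f_0(H)(1+\chi/k_BT)$, we have $v\chi'-i\omega\chi=-i\omega\,\delta H$. Adding $(m^*-m_3)c^2\psi$ to $\chi$ turns the right side into $-i\omega U\psi$, where
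\begin{equation*}
U=[(1+\alpha_0)m_4+m^*-m_3]c^2 .
\end{equation*}
This isotropic shift changes neither the elastic wall condition nor the wall integral for the power, the analog of Eq.~(\ref{loss}). The gas therefore absorbs as it would in the scalar potential $U\psi$.

Let $\Gamma(s)=\int_0^\infty\cos\kappa s\,d\mu(\kappa)$ be the normalized autocorrelation of $\psi$ along an equilibrium path of length $s$. Here $\mu$ is a probability measure, and it does not depend on $v$. Integrating the kinetic equation along the path gives the power $(n_3U^2\omega^2N/2k_BT)\int_0^\infty\Gamma(vt)\cos\omega t\,dt$, where $n_3=x\rho/m_4$. Averaging over the Maxwell speed distribution $P(v)$,
\begin{equation*}
Q_3^{-1}=\frac{\pi n_3U^2}{2\rho c^2k_BT}\int\big[vP(v)\big]_{v=\omega/\kappa}\,d\mu(\kappa).
\end{equation*}
Define $v_0^2=k_BT/m^*$ and $\lambda=\omega/v_0$. The function $(1+v^2/v_0^2)\,vP(v)$ peaks at $v^2/v_0^2=2+\sqrt7$, where it is below $4.43$. Since $U^2/m_4m^*c^4<2.99$,
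\begin{equation}
\label{he3b}
Q_3^{-1}\le21\,x\,\frac{c^2}{v_0^2}\,I,\qquad I=\int\frac{\kappa^2\,d\mu}{\kappa^2+\lambda^2}.
\end{equation}

The quantity $I=1-\lambda\int_0^\infty e^{-\lambda s}\Gamma\,ds$ obeys a minimum principle of the kind given by Vladimirov\cite{vladimirov}:
\begin{equation}
\label{min3}
NI=\min_g\bigg\{\int\Big\langle(g-\psi)^2+\frac{g'^2}{\lambda^2}\Big\rangle dV+\oint\frac{\av{gYg}}{2\lambda}dS\bigg\}.
\end{equation}
Here $g$ is even in $\bm n$, and $Y$ is taken at $\alpha=0$. To verify this, average $\psi$ over the past path with weight $\lambda e^{-\lambda s}$. The even part $g$ of this average obeys $g''=\lambda^2(g-\psi)$, with $g'=-\lambda Yg$ on the wall. These are the Euler equations of the convex functional above. Multiplying the first by $g$ and integrating shows that the minimum is $\int\av{\psi(\psi-g)}dV=NI$.

The choice $g=\psi$ gives $I\le v_0^2/3c^2$, which proves Eq.~(\ref{he3}). In particular, if the purified fill of Ref.~\cite{dls} reached its nominal $x=2\cdot10^{-10}$, then $^3$He caused at most a fifth of the loss observed.

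For the two-chamber cell it is better to take $g$ equal to the mean of $\psi$ on each chord. Then $g'=0$, and $g$ obeys the same deviation bounds as $u$. The wall term thus contributes at most $\xi Fv_0/c=7\cdot10^{-6}$ to $I$, where $c/v_0=33$. By Eq.~(\ref{chord}), the three kinds of chord contribute at most
\begin{equation*}
\frac{w^2}{4}+\frac{4Aa}{3V}+\frac{ADw_m^2}{4V}=1.9\cdot10^{-5}
\end{equation*}
through the volume term. Equation~(\ref{he3b}) then gives $Q_3^{-1}\le0.7x$. With $x=10^{-12}$, which has been produced\cite{hendry}, the phonon and $^3$He losses together are below $9\cdot10^{-12}$ at 44~mK.

Finally, an experiment will also have losses outside the helium, and our bounds do not cover them. The plate flexes under the pressure difference. For a clamped sapphire plate we estimate a mean deflection of $2\cdot10^{-13}$~m/Pa, which places about $10^{-3}$ of the mode energy in the solid. (The corresponding figure for the niobium cell is $4\cdot10^{-4}$\cite{dls14}.) A total $Q$ near $10^{11}$ would then need a plate with $Q\gtrsim10^8$, while a plate with $Q=10^6$ would allow $10^9$. Making long, narrow bores in such a plate is a real difficulty. Clamping and fill-line losses must be controlled as well, and the flow in the bores must stay below the critical velocity.

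In conclusion, the phonon loss of a closed superfluid resonator in the ballistic regime is given by the minimum principle of Eq.~(\ref{min}), and it depends strongly on the shape of the cell. A gram-scale, kilohertz cell with a capillary partition has an intrinsic $Q$ above $10^{11}$ at 44~mK, including the loss from $^3$He. We have not determined the best possible shape. The prediction can be tested without the lowest temperatures: at 100~mK, Eq.~(\ref{result}) gives $Q_{\rm ph}>4\cdot10^9$, where the bulk 3PP allows only $2\cdot10^6$.

\end{document}
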